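\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[defin]{Example}
\newtheorem{remark}[defin]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
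\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\thick}{thick}

\begin{document}
\title{\textsc{Tilting Bundles on Singular Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 14F08, 14J17, 16E35}
\maketitle

\begin{abstract}
We show that a quotient surface singularity lies on a rational projective surface with a tilting object precisely when its minimal resolution contains no $D_4$ configuration of $(-2)$-curves. The construction behind this produces tilting bundles for all sandwiched singularities.
\end{abstract}

\section{Introduction}
A tilting object turns the homological algebra of a projective variety into the representation theory of a finite dimensional algebra. Smooth examples are plentiful; in particular Hille and Perling \cite{HP} constructed a tilting bundle on every smooth rational surface. Singular examples are much harder to find, and it is not even clear which singularities they can have.

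For surfaces, the known results concern cyclic quotient singularities. Kawamata \cite{Kaw} described the derived categories of some weighted projective planes by finite dimensional algebras, Kuznetsov \cite{Kuz} did so for singular sextic del Pezzo surfaces, and Karmazyn, Kuznetsov and Shinder \cite{KKS} obtained such a semiorthogonal decomposition for every projective toric surface with trivial Brauer group, using the algebras of Kalck and Karmazyn \cite{KK}. These constructions rely on the exceptional curves forming a chain. The obstructions of \cite{KKS} and \cite{KPS}, on the other hand, come from the Brauer group and from $K_{-1}$, which depend on the ambient surface. This leaves a basic problem: for which finite $G\leq GL(2,\CC)$ can $\CC^2/G$ be a singular point of a surface with a tilting object?

We solve this problem for rational ambient surfaces. The answer can be read from the dual graph of the minimal resolution. Say that a singularity \emph{contains $D_4$} if its graph has a subgraph
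\[
\xymatrix@C=25pt@R=12pt{ & -2\ar@{-}[d] & \\ -2\ar@{-}[r] & -2\ar@{-}[r] & -2}
\]
of $(-2)$-curves. We prove that
\begin{itemize}
\item every normal projective surface with a birational morphism to a smooth rational surface has a tilting bundle (Theorem~\ref{tilting}). Thus every sandwiched singularity lies on a rational surface with a tilting bundle (Corollary~\ref{occur}).
\item on a normal rational projective surface with a tilting object, no singularity contains $D_4$ (Theorem~\ref{obstruction}).
\item for quotient singularities these two statements meet: such a singularity occurs if and only if it does not contain $D_4$ (Theorem~\ref{main}).
\end{itemize}
So infinitely many non-abelian groups are allowed and infinitely many are excluded. The same criterion holds for any rational singularity in which the exceptional curves other than the $(-2)$-curves are sufficiently negative. We also find that a surface with a tilting bundle need not be log canonical.

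We do not classify all the rational singularities which occur, and the obstruction is proved only when the ambient surface is rational. Remark~\ref{open} gives a singularity that our results leave undecided.

The construction applies Van den Bergh's relative tilting bundle \cite{VdB} to a map \emph{from} the singular surface \emph{to} a smooth one. Smoothness of the target turns this bundle into a perfect sheaf supported on the exceptional curves, which we then combine with a tilting bundle on the target by a universal extension, as in \cite{HP}. Related constructions for maps between smooth varieties are due to Bodzenta and Bondal \cite{BB}. The obstruction combines two familiar facts: tilting objects lift along deformations (compare \cite{Kar}), and a Galois group permutes the summands of an object defined over the ground field (compare \cite{AB}). Here the Galois group is the Weyl group of a simultaneous resolution, and for $D_4$ it turns out to be too large.

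Section 2 contains the combinatorics of sandwiched singularities. In Section 3 we attach a finite dimensional algebra to a surface dominating a smooth one, and in Section 4 we use it to build tilting bundles. Section 5 proves the obstruction, and Section 6 the classification.

The ground field is $\CC$, and singularities are considered up to analytic isomorphism. We write $\thick(T)$ for the smallest thick subcategory containing $T$. A perfect complex $T$ on a projective scheme $X$ is \emph{silting} if $\thick(T)=\Perf X$ and $\Ext^i(T,T)=0$ for $i>0$, and \emph{tilting} if moreover $\Ext^i(T,T)=0$ for $i<0$. Recall that $\thick(T)=\Perf X$ if and only if $\RHom(T,-)$ kills no non-zero object of $D(\Qcoh X)$.

\section{Sandwiched Singularities}
\begin{defin}\cite{Spi}
A normal surface singularity is called sandwiched if it is a point of a normal surface which has a proper birational morphism to a smooth surface.
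\end{defin}
Equivalently, it is obtained by repeatedly blowing up points over the origin of $\CC^2$ and then contracting a connected set of exceptional curves. Such singularities are rational.

From now on we label a curve of self-intersection $-b$ by the positive integer $b$, and write $[b_1,\hdots,b_m]$ for a chain. Call a labelled tree \emph{sandwiched} if it is the dual graph of a set of exceptional curves in a sequence of point blow-ups over the origin of $\CC^2$.

\begin{thm}\cite[\S II.1]{Spi}\label{spiv}
A rational surface singularity is sandwiched if and only if the dual graph of its minimal resolution is sandwiched.
\end{thm}

The tree $[1]$ is sandwiched. Blowing up one more point shows that the following moves preserve the class of sandwiched trees:
\begin{itemize}
\item[(M1)] raise one label by $1$;
\item[(M2)] raise the label of a vertex by $1$, and attach to it a new vertex labelled $1$;
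\item[(M3)] raise the labels at both ends of an edge by $1$, and insert in that edge a new vertex labelled $1$.
\end{itemize}
Repeating (M2) attaches an arm $[2,\hdots,2,1]$ of any length. Thus, using (M1), we may attach to a vertex an arbitrary arm with labels at least $2$, at the cost of raising the label of that vertex by one.

\begin{example}\label{minimal}
Suppose that every label is at least $2$ and at least the valency of its vertex; these are the graphs of the rational singularities with reduced fundamental cycle. Growing the tree from one of its ends by (M2), and then applying (M1), shows that it is sandwiched. This includes all chains. It also includes a vertex labelled $5$ with five neighbours labelled $2$, which is not log canonical.
\end{example}

By Brieskorn's classification \cite{Bri1}, the graph of a quotient singularity is either a chain, or a star with three arms, one of which is $[2]$.

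\begin{lemma}\label{quotient}
A quotient singularity which does not contain $D_4$ is sandwiched.
\end{lemma}
\begin{proof}
By Example~\ref{minimal} we may assume that the graph is a star. Let $b$ be the label of its centre.

\emph{Case 1: $b\geq 3$.} Start with a chain $[2,\hdots,2,1]$, and regard its last vertex as the centre and the rest as the first arm. Attaching the other two arms raises the central label to $3$. Now apply (M1).

\emph{Case 2: $b=2$.} One arm is $[2]$. Since there is no $D_4$, a second arm meets the centre in a vertex with label at least $3$. Applying (M3) to the last edge of $[2,\hdots,2,2,1]$ gives $[2,\hdots,2,3,1,2]$, where the part to the left of the $1$ may have any positive length. Take the vertex labelled $1$ as the centre and attach the third arm to it, which raises its label to $2$. Now apply (M1) along the second arm.
\end{proof}

\begin{lemma}\label{large}
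Consider a rational singularity whose graph has $n$ vertices, each labelled either by $2$ or by a number which is at least $n$. If it does not contain $D_4$, then it is sandwiched.
\end{lemma}
\begin{proof}
Call a vertex \emph{light} if its label is $2$, and \emph{heavy} otherwise. Suppose that a light vertex has four neighbours, or that two light vertices of valency three are joined by a path of light vertices. Give this vertex or path coefficient $2$, and give four neighbours coefficient $1$, as in an extended Dynkin diagram of type $D$. The resulting cycle $Z$ satisfies $(Z+K)\cdot E=0$ for each of its components $E$. Hence $\chi(\cO_Z)=0$, which is impossible for a rational singularity \cite{Art1}.

It follows that a connected component of the light vertices, together with its heavy neighbours, is a chain or a star with three arms, in which heavy vertices occur only at the ends. Call these subtrees, and also the edges joining two heavy vertices, the \emph{pieces}. If there is no heavy vertex, the graph is a chain and we are done. Otherwise we start from a heavy vertex, labelled $1$, and add the pieces one at a time, so that each meets the tree already built in a single heavy end $u$. We use only (M2) and (M3), and keep the labels of light vertices at most $2$.

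A chain is added by repeating (M2). Now consider a star with centre $c$. As there is no $D_4$, one of its arms is a single heavy vertex $w$. Choose a second arm, with end $z$, such that $u\in\{z,w\}$. Create an edge joining $z$ and $w$ by applying (M2) at $u$. Then apply (M3) repeatedly to the edge at $w$, until the path from $z$ to $w$ has the correct length. Its interior now reads $[2,\hdots,2,1]$, the last vertex being $c$. If $z$ is light then $z\neq u$, so $z$ has label $2$. Finally attach the third arm at $c$ by (M2), which raises the label of $c$ to $2$.

We have made $n-1$ moves in total, so no label exceeds $n$. The required labels are therefore reached by (M1).
\end{proof}

\section{The Finite Dimensional Algebra}
Throughout this section $f:X\to S$ is a birational morphism from a normal projective surface to a smooth projective surface. If $\pi:Y\to X$ is a resolution then $\bR(f\pi)_*\cO_Y=\cO_S$. Since the fibres of $f$ have dimension at most one, the Leray spectral sequence gives $\bR f_*\cO_X=\cO_S$ and $\bR\pi_*\cO_Y=\cO_X$.

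Choose a non-empty affine open $U\subseteq S$ containing the finitely many points over which $f$ is not an isomorphism, and put $X_U=f^{-1}(U)$. Coherent sheaves on $X_U$ have no cohomology above degree one. In particular $H^1(X_U,-)$ is right exact.

\begin{thm}\cite[3.2.5]{VdB}\label{vdb}
Let $L$ be an ample, globally generated line bundle on $X_U$, and let $0\to\cO^{\oplus r}\to M\to L\to 0$ be the extension given by a set of generators of the $\cO(U)$-module $H^1(X_U,L^{-1})$. Then $M$ is globally generated and $\cO\oplus M$ is a tilting bundle on $X_U$.
\end{thm}

Put $V=M^\vee$ and $F=f_*V$. Dualizing, $\cO\oplus V$ is also a tilting bundle on $X_U$.

\begin{lemma}\label{free}
$F$ is a vector bundle on $U$.
\end{lemma}
\begin{proof}
The dual of a surjection $\cO^{\oplus a}\to M$ gives an exact sequence of vector bundles $0\to V\to\cO^{\oplus a}\to Q\to 0$. Thus $F$ is the kernel of a map from $\cO_U^{\oplus a}$ to the torsion-free sheaf $f_*Q$, and so is reflexive. Reflexive sheaves on a smooth surface are locally free.
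\end{proof}

The counit $f^*F\to V$ is therefore a map of vector bundles. It is an isomorphism away from the exceptional curves, hence injective.

\begin{defin}
Define $N$ by the exact sequence
\begin{equation}\label{defN}
0\to f^*F\to V\to N\to 0,
\end{equation}
and set $A=\End(N)$.
\end{defin}
Since $N$ is supported on the exceptional curves, we may extend it by zero to a coherent sheaf on $X$. It is perfect by (\ref{defN}), and $A$ is finite dimensional. Ext groups into or out of $N$ can be computed on either $X$ or $X_U$.

\begin{lemma}\label{null}
\textnormal{(i)} $\bR f_*N=0$.\\
\textnormal{(ii)} $\Ext^i(N,N)=0$ for all $i>0$.\\
\textnormal{(iii)} If $G\in D(\Qcoh X)$ satisfies $\bR f_*G=0$ and $\RHom(N,G)=0$, then $G=0$.
\end{lemma}
\begin{proof}
(i) We have $\bR f_*V=F$, and by the projection formula $\bR f_*$ takes the first map of (\ref{defN}) to an isomorphism.\\
(ii) By (i), $\RHom(f^*F,N)=0$, so $\Ext^i(N,N)=H^i(X_U,M\otimes N)$. This vanishes for $i\geq 2$, and for $i=1$ it is a quotient of $H^1(X_U,M\otimes V)=0$.\\
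(iii) The first hypothesis shows that $G$ vanishes away from the exceptional curves, and that on $X_U$ both $\RHom(\cO,G)$ and $\RHom(f^*F,G)$ are zero. The second hypothesis and (\ref{defN}) then give $\RHom(V,G)=0$ on $X_U$. Since $\cO\oplus V$ is tilting, $G$ vanishes on $X_U$ too.
\end{proof}

\begin{prop}\label{sod}
There is a semiorthogonal decomposition
\[
D^b(\coh X)=\langle D^b(\fmod A),\,D^b(\coh S)\rangle,
\]
and the singularity categories of $X$ and $A$ are equivalent.
\end{prop}
\begin{proof}
As $S$ is smooth, $\mathbf{L}f^*$ takes $D^b(\coh S)$ into $\Perf X$. It is fully faithful, with right adjoint $\bR f_*$. By Lemma~\ref{null}, $N$ is a compact generator without higher self-extensions of the kernel of $\bR f_*$ on $D(\Qcoh X)$. Hence $\RHom(N,-)$ identifies this kernel with the unbounded derived category of $A$.

A complex $G$ lies in $D^b(\coh X)$ if and only if $\RHom(P,G)$ has finite dimensional total cohomology for every perfect $P$ \cite[\S 7]{Rou}. By Lemma~\ref{null}(iii), $\Perf X$ is generated by $N$ and $\mathbf{L}f^*D^b(\coh S)$. So for $G$ in the kernel it suffices to test $P=N$, and we obtain the decomposition. Taking the quotient first by $D^b(\coh S)$ and then by $\thick(N)$ gives the last statement.
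\end{proof}

The size of $A$ is controlled by intersection theory. Let $C_1,\hdots,C_s$ be the exceptional curves of $f$; as $X$ has rational singularities, the numbers $C_i\cdot C_j\in\mathbb{Q}$ are defined.

\begin{prop}\label{cartan}
The algebra $A$ has $s$ simple modules, and its Cartan matrix is the inverse of the matrix $(-C_i\cdot C_j)$.
\end{prop}
\begin{proof}
The construction of $N$ from $V$ is additive, sends $\cO$ to zero, and commutes with completing $S$ at a point. After completion, by \cite[3.5.5]{VdB}, the non-trivial indecomposable summands of $V$ are bundles $V_i$, one for each $C_i$ over that point, with $\deg V_i|_{C_j}=-\delta_{ij}$. Let $N_i$ be the corresponding summands of $N$. Since $H^1(M\otimes f^*F)=0$, the sequence (\ref{defN}) identifies $\Hom(N_i,N_j)$ with $\Hom(V_i,V_j)$ modulo the maps factoring through trivial bundles. So the $N_i$ are indecomposable and pairwise non-isomorphic.

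The determinant of $f^*f_*V_i\to V_i$ vanishes along a Cartier divisor $D_i=\sum_k d_{ik}C_k$ with $D_i\cdot C_j=-\delta_{ij}$. Thus $(d_{ij})$ is the inverse of $(-C_i\cdot C_j)$. The complex $\mathbf{L}\pi^*N_i$ has rank zero and first Chern class $\pi^*D_i$, so Lemma~\ref{null}(ii) and Riemann--Roch on $Y$ give $\dim\Hom(N_i,N_j)=-D_i\cdot D_j=d_{ij}$.
\end{proof}

The proof shows that, up to Morita equivalence, $A$ is the contraction algebra of $f$ in the sense of Donovan and Wemyss \cite{DW}.

\begin{example}\label{cusp}
Blow up $\PP^2$ three times to obtain the chain $[3,1,2]$, and apply (M2) twice to attach the arm $[2,1]$ to its middle vertex. Contracting all the exceptional curves except the $(-1)$-curve gives a surface $X$ with one singular point, a non-cyclic quotient singularity with graph
\[
\xymatrix@C=25pt@R=12pt{ & 2\ar@{-}[d] & \\ 3\ar@{-}[r] & 2\ar@{-}[r] & 2.}
\]
Taking the five curves in the order in which they were created, $\pi^*D_1$ has coefficients $2,3,6,7,8$. So $A$ is Morita equivalent to a local algebra of dimension $8$.
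\end{example}

\section{Construction of Tilting Bundles}
We keep the notation of Section 3. To pass from Proposition~\ref{sod} to a tilting bundle we need to control the extensions between the two components.

\begin{lemma}\label{ext}
Let $T$ be a non-zero vector bundle on $S$, and put $E=f^*T$ and $N'=\mathscr{E}xt^1(N,\cO_X)$. Then\\
\textnormal{(i)} $\Ext^i(N,E)=0$ for $i\neq 1$, and $\Ext^1(N,E)=\Hom(E^\vee,N')$.\\
\textnormal{(ii)} The evaluation map $\Hom(E^\vee,N')\otimes E^\vee\to N'$ is surjective.
\end{lemma}
\begin{proof}
Dualizing (\ref{defN}) shows that the derived dual of $N$ is $N'[-1]$, and that on $X_U$ the sheaf $N'$ is a quotient of $f^*F^\vee$. Hence $\Ext^i(N,E)=H^{i-1}(X_U,N'\otimes E)$. The group $H^1(X_U,N'\otimes E)$ is a quotient of $H^1(X_U,f^*(F^\vee\otimes T))=0$, which proves (i).

Since $U$ is affine, $F^\vee$ is a quotient of a sum of copies of $T^\vee|_U$. So $N'$ is a quotient of a sum of copies of $E^\vee|_{X_U}$. Every map $E^\vee|_{X_U}\to N'$ extends by zero to $X$, and (ii) follows.
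\end{proof}

\begin{thm}\label{tilting}
If $S$ has a tilting bundle, then so does $X$. In particular every normal projective surface with a birational morphism to a smooth rational surface has a tilting bundle.
\end{thm}
\begin{proof}
Let $T$ be a tilting bundle on $S$ and put $E=f^*T$. Then $\Ext^i(E,E)=0$ for $i>0$ by the projection formula, and $\RHom(E,N)=0$ by Lemma~\ref{null}(i). A basis of $\Ext^1(N,E)$ defines an extension
\begin{equation}\label{univ}
0\to E^{\oplus m}\to P\to N\to 0,
\end{equation}
and we claim that $E\oplus P$ is a tilting bundle.

Let $i>0$. Applying $\Hom(E,-)$ to (\ref{univ}) gives $\Ext^i(E,P)=0$. The connecting map $\Hom(E^{\oplus m},E)\to\Ext^1(N,E)$ is surjective by construction, so Lemma~\ref{ext}(i) gives $\Ext^i(P,E)=0$. Furthermore $\Ext^i(P,N)=\Ext^i(N,N)=0$, and so applying $\Hom(P,-)$ to (\ref{univ}) gives $\Ext^i(P,P)=0$.

If $\RHom(E\oplus P,G)=0$, then $\RHom(N,G)=0$ and $\RHom(T,\bR f_*G)=0$. As $T$ is tilting, $\bR f_*G=0$, and therefore $G=0$ by Lemma~\ref{null}(iii).

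It remains to see that $P$ is locally free. Its stalks have projective dimension at most one, by (\ref{defN}) and (\ref{univ}). Dualizing (\ref{univ}) identifies $\mathscr{E}xt^1(P,\cO_X)$ with the cokernel of the evaluation map in Lemma~\ref{ext}(ii), which is zero. Hence the stalks are free.

The last statement follows because smooth rational projective surfaces have tilting bundles \cite{HP}.
\end{proof}

\begin{cor}\label{occur}
Any finite collection of sandwiched singularities is the set of singular points of a normal rational projective surface with a tilting bundle.
\end{cor}
\begin{proof}
Each singularity arises from a sequence of blow-ups over a smooth point. Perform these sequences over distinct points of $\PP^2$ and contract the appropriate curves. The singularities are rational, so the resulting surface is projective \cite[2.3]{Art1}. It maps birationally to $\PP^2$, and Theorem~\ref{tilting} applies.
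\end{proof}

\section{The Weyl Group Obstruction}
In this section $X$ is a normal rational projective surface with a silting object $T$, and $\pi:Y\to X$ is its minimal resolution.

\begin{lemma}\label{rational}
$H^2(X,\cO_X)=0$, and $X$ has rational singularities.
\end{lemma}
\begin{proof}
The Hochschild homology of $\Perf X$ is that of the dg algebra $\RHom(T,T)$. This has no positive cohomology, so $HH_{-2}(\Perf X)=0$. By \cite{Kel} the same group is $\mathbb{H}^2$ of the sheafified Hochschild complex, which lies in cohomological degrees $\leq 0$ and has $\cO_X$ as its zeroth cohomology sheaf. As $\dim X=2$, this group is $H^2(X,\cO_X)$. The exact sequence
\[
0=H^1(Y,\cO_Y)\to H^0(X,R^1\pi_*\cO_Y)\to H^2(X,\cO_X)
\]
completes the proof.
\end{proof}

We first show that $T$ survives in every deformation of $X$.

\begin{lemma}\label{lift}
Let $R$ be a complete noetherian local $\CC$-algebra which is a domain with residue field $\CC$, and let $K$ be its field of fractions. Let $\cX$ be flat and projective over $R$, with closed fibre $X$. Then $K_0(\Perf\cX_{\overline K})$ has a basis which is permuted by $\Gal(\overline K/K)$.
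\end{lemma}
\begin{proof}
Since $\Ext^2(T,T)=0$, the complex $T$ lifts to all orders, and hence to a perfect complex $\cT$ on $\cX$ \cite[3.1.1, 3.6.1]{Lie}. For perfect $G$ and $G'$ on $\cX$, the complex $\RHom(G,G')$ is perfect over $R$ and commutes with base change. So if it lies in degrees $\leq a$ on the closed fibre, the same is true over $R$ and on every fibre. In particular $\cT$ and $\cT_{\overline K}$ have no positive self-extensions.

We claim that every perfect $G$ on $\cX$ lies in $\thick(\cT)$. Suppose that $\RHom(\cT,G)$ lies in degrees $\leq a$. Generators of its cohomology in degree $a$ give a map $\cT^{\oplus m}[-a]\to G$, whose cone $G_1$ has $\RHom(\cT,G_1)$ in degrees $\leq a-1$. Repeating this gives maps $G\to G_j$, with cone in $\thick(\cT)$, such that $\RHom(\cT,G_j)$ lies in degrees $\leq a-j$. Since $G|_X\in\thick(T)$, there is a constant $c$ such that $\RHom(G|_X,G_j|_X)$, and hence $\RHom(G,G_j)$, lies in degrees $\leq c-j$. For $j>c$ the map $G\to G_j$ is therefore zero, which proves the claim.

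Applying the claim to the powers of an ample line bundle shows that $\cT_{\overline K}$ is silting. By \cite[2.27]{AI} its non-isomorphic indecomposable summands form a basis of $K_0$. They are permuted by the Galois group, because $\cT_{\overline K}$ is defined over $K$.
\end{proof}

\emph{For the rest of this section we assume that some singularity of $X$ contains $D_4$}, and work towards a contradiction. Contracting the four $(-2)$-curves factors $\pi$ as $Y\to X'\to X$, where $X'$ is projective and has a single singular point, of type $D_4$. Let $W$ be the Weyl group of type $D_4$, which has order $192$, and let $\mathfrak{h}$ be its reflection representation.

All three surfaces have $H^2(\cO)=0$, so ample line bundles lift and their formal deformations are projective schemes. Let $\cX'\to\Spec R$ be the formal semiuniversal deformation of $X'$. It induces a deformation of the singular point, classified by a map $\CC[[\mathfrak{h}]]^W\to R$. We use the theory of simultaneous resolution in the following form.

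\begin{thm}[\cite{Bri2}, \cite{Art2}, \cite{BW}]\label{simres}
Put $R'=R\otimes_{\CC[[\mathfrak{h}]]^W}\CC[[\mathfrak{h}]]$. There is a simultaneous minimal resolution $\cY\to\cX'_{R'}$ with the following properties.\\
\textnormal{(i)} Every simultaneous minimal resolution of $\cX'$ over a complete local $R$-algebra with residue field $\CC$ is pulled back from $\cY$ along a unique local $R$-algebra map from $R'$.\\
\textnormal{(ii)} $\cY\to\Spec R'$ is a versal deformation of $Y$.
\end{thm}

As $Y$ is rational, $H^2(Y,T_Y)\cong H^0(Y,\Omega^1_Y\otimes\omega_Y)^*=0$. So $R'$ is a power series ring. It is free of rank $|W|$ over $R$, and $(R')^W=R$. Hence $R$ is a domain, and the extension $K\subseteq K'$ of fields of fractions is Galois with group $W$.

The derived direct image of $\cO_{X'}$ is $\cO_X$, so pushing forward structure sheaves takes infinitesimal deformations of $X'$ to those of $X$. This gives a flat deformation $\cX$ of $X$ over $R$, together with a morphism $\cX'\to\cX$. We therefore have
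\[
\cY\to\cX'_{R'}\to\cX_{R'}.
\]
Under both maps the derived direct image of the structure sheaf is the structure sheaf, by Nakayama's lemma and the corresponding fact on the closed fibre.

Every geometric fibre $Y_1$ of $\cY$ is a smooth rational surface, by Castelnuovo's criterion. Moreover the restriction maps
\begin{equation}\label{pic}
\Pic Y\longleftarrow\Pic\cY\longrightarrow\Pic Y_1
\end{equation}
are isomorphisms. For the first this holds because $H^1(\cO_Y)=H^2(\cO_Y)=0$. The composite $\Pic Y\to\Pic Y_1$ is then an isometric embedding of unimodular lattices, both of rank $10-K_Y^2$.

\begin{lemma}\label{generic}
The maps $\cY_{K'}\to\cX'_{K'}\to\cX_{K'}$ are isomorphisms.
\end{lemma}
\begin{proof}
Let $\cH$ be the pullback to $\cY$ of an ample line bundle on $\cX$. Suppose that $C$ is an irreducible curve on a geometric fibre of $\cY$, with $\cH\cdot C=0$. By (\ref{pic}) and semicontinuity its class is that of a non-zero effective divisor $Z$ on $Y$, and $Z$ is $\pi$-exceptional. Then $\chi(\cO_Z)\geq 1$ since the singularities of $X$ are rational, and $K_Y\cdot Z\geq 0$ since $\pi$ is minimal. So $C$ is a smooth rational curve with $C^2\leq -2$.

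We next find a geometric fibre with no such curve. The surface $Y$ has Picard rank at least five, so it is an iterated blow-up of a Hirzebruch surface. The latter belongs to a family over $\mathbb{A}^1$ whose general member is $\mathbb{F}_0$ or $\mathbb{F}_1$. Letting the centres of the blow-ups vary as well, we place $Y$ in a family over a smooth irreducible base $B$ whose very general member is a blow-up of $\PP^2$ at very general points. On such a blow-up, every rational curve of negative self-intersection is a $(-1)$-curve \cite[\S 2]{dF}. Hence the geometric generic fibre over $B$ has no smooth rational curve with $C^2\leq -2$. By Theorem~\ref{simres}(ii), the completion of this family at $Y$ is pulled back from $\cY$. So some geometric fibre of $\cY$ has no such curve either.

On that fibre the map to $\cX_{R'}$ contracts no curve, so $\cH$ is ample there. Ampleness is an open condition on the base, so $\cH$ is ample on $\cY_{K'}$. Thus the maps from $\cY_{K'}$ to $\cX'_{K'}$ and to $\cX_{K'}$ are finite. They push the structure sheaf forward to the structure sheaf, and so are isomorphisms.
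\end{proof}

Fix $K'\subseteq\overline K$ and put $\overline Y=\cX_{\overline K}=\cY_{\overline K}$. The group $\Gal(\overline K/K)$ acts on $\Pic\overline Y$ and on $K_0(\overline Y)$. By (\ref{pic}) every line bundle on $\overline Y$ is defined over $K'$, and line bundles generate $K_0$ of a smooth rational surface. So both actions factor through $W$.

\begin{lemma}\label{faithful}
$W$ acts faithfully on $\Pic\overline Y$, and hence on $K_0(\overline Y)$.
\end{lemma}
\begin{proof}
We use the argument of Matsusaka and Mumford \cite{MM}. Suppose that $w\in W$ acts trivially on $\Pic\overline Y$. Choose an ample line bundle $\cL$ on $\cY$, and let $(\cY^w,\cL^w)$ be the base change of $(\cY,\cL)$ along $w:R'\to R'$. As $w$ fixes $R$, the scheme $\cY^w$ is a second simultaneous resolution of $\cX'_{R'}$.

Let $\cU\subseteq\cX'_{R'}$ be the locus which is smooth over $R'$. It is an open subset of both of the regular schemes $\cY$ and $\cY^w$. In each, its complement has fibres of dimension at most one, and misses the generic fibre by Lemma~\ref{generic}. So the complement has codimension at least two, and $\Pic\cU=\Pic\cY=\Pic\overline Y$.

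By assumption $\cL$ and $\cL^w$ agree on $\overline Y$, so they agree on $\cU$. Therefore
\[
\cY\cong\operatorname{Proj}\bigoplus_{j\geq 0}H^0(\cU,\cL^{\otimes j})\cong\cY^w.
\]
This isomorphism is the identity on $\cU$, and so commutes with the maps to $\cX'_{R'}$. The uniqueness in Theorem~\ref{simres}(i) now gives $w=1$. The statement on $K_0$ follows by taking determinants.
\end{proof}

Comparing Lemma~\ref{lift} with Lemma~\ref{faithful} gives the contradiction.

\begin{thm}\label{obstruction}
Let $X$ be a normal rational projective surface with a silting object. Then no singularity of $X$ contains $D_4$.
\end{thm}
\begin{proof}
Suppose otherwise, and keep the notation above. If $\rho$ is the Picard rank of $Y$, then rank, first Chern class and Euler characteristic identify $K_0(\overline Y)_{\mathbb{Q}}$ with $\mathbb{Q}^{\rho+2}$. The group $\Pic X'$ has rank $\rho-4$, and its elements lift to $\cX'$. They therefore give line bundles on $\overline Y$ which are defined over $K$. Together with the classes of $\cO$ and of a point, these span a subspace of dimension $\rho-2$ which is fixed by $W$. So the space of invariants has codimension at most $4$.

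By Lemma~\ref{lift}, $W$ permutes a basis of $K_0(\overline Y)$. If the orbits have sizes $n_1,\hdots,n_t$, then the invariants have dimension $t$, and so $\sum(n_j-1)\leq 4$. By Lemma~\ref{faithful}, $W$ embeds in the product of the symmetric groups of the orbits. Since $a!\,b!\leq(a+b-1)!$ for positive integers $a$ and $b$, we obtain
\[
192=|W|\leq n_1!\cdots n_t!\leq 5!=120,
\]
which is absurd.
\end{proof}

\section{The Classification}
Combining the previous sections gives the main result.

\begin{thm}\label{main}
Consider either a quotient surface singularity, or a rational surface singularity whose minimal resolution has $n$ exceptional curves, each of self-intersection $-2$ or at most $-n$. Then the following are equivalent.\\
\textnormal{(1)} It is the only singular point of a normal rational projective surface with a tilting bundle.\\
\textnormal{(2)} It lies on a normal rational projective surface with a tilting object.\\
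\textnormal{(3)} It lies on a normal rational projective surface with a silting object.\\
\textnormal{(4)} It does not contain $D_4$.\\
\textnormal{(5)} It is sandwiched.
\end{thm}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold by definition, and (3)$\Rightarrow$(4) is Theorem~\ref{obstruction}. Lemmas~\ref{quotient} and \ref{large} give (4)$\Rightarrow$(5), and Corollary~\ref{occur} gives (5)$\Rightarrow$(1).
\end{proof}

\begin{example}
For coprime $1<q<n$, consider the dihedral quotient singularity $\mathbb{D}_{n,q}$ of \cite{Rie}. If $\frac{n}{q}$ has Hirzebruch--Jung continued fraction $[b_1,\hdots,b_m]$, the graph is this chain with two further vertices labelled $2$ attached to its first vertex. It contains $D_4$ exactly when $b_1=b_2=2$, that is, when $\frac{n}{q}\leq\frac{3}{2}$. Thus $\mathbb{D}_{n,q}$ lies on a rational projective surface with a tilting object if and only if $2n>3q$. Example~\ref{cusp} is the case $\mathbb{D}_{5,3}$.
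\end{example}

\begin{remark}\label{open}
For an arbitrary rational singularity we have proved that (5) implies (1), and that (3) implies (4). However (4) does not always imply (5). Take the rational triple point whose graph is a star with centre $2$ and arms $[2,2]$, $[2,2]$ and $[3]$. In a sandwiched graph each curve has class $e_i-\sum_{j\in J}e_j$ with $i\notin J$, where the $e_i$ are the total transforms of the blown-up points. The five $(-2)$-curves would then be the consecutive differences of six of the $e_i$. The $(-3)$-curve meets only the middle one, so it would have three equal non-zero coefficients, which is impossible. We do not know whether this singularity lies on a surface with a tilting object.
\end{remark}

\end{document}
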